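\documentclass[pre,aps]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\pd}{\partial}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Jex}{J^{ex}}
\newcommand{\Jhk}{J^{hk}}
\newcommand{\Jop}{J^{OP}}
\newcommand{\mb}{\bar{m}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{Exact Second Law and Unique Entropy in the Steady State Thermodynamics of Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Steady state thermodynamics (SST) looks for a Clausius relation between non-equilibrium steady states, with the heat replaced by an excess heat. We obtain such a relation, within geometrical optics, for the radiation exchanged by any number of bodies in an enclosure of any shape, which may contain scatterers and moving mirrors. The house-keeping heat is evaluated at the retarded temperatures, and includes a flow work when the mirrors move. The Clausius inequality then holds exactly, for all temperature differences and all speeds of operation. It becomes an equality in the slow limit, and all its terms can be measured at the bodies. Among the definitions which respect the superposition of radiation, our entropy is the only possible one, and at fixed geometry so is our excess heat rate. For the customary instantaneous subtraction we find a necessary and sufficient condition for a second law, which fails for a convex body in a black cavity. We also derive an exact equality between a process and its time reverse.
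\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Oono and Paniconi \cite{ref-op} proposed that thermodynamics extends to non-equilibrium steady states once the {\it house-keeping heat}, which merely sustains the state, is removed from the total heat. The remainder is the {\it excess heat}, and the programme is called steady state thermodynamics (SST). Saida \cite{ref-s1}, with black hole evaporation in mind, applied it to the radiation between two black bodies. He proposed the averages of the equilibrium functions at the two temperatures as the SST functions, verified their convexity, Legendre transformation and Gibbs-Duhem relation, and left the second law open. In a later paper \cite{ref-s2} he adopted the Boltzmann entropy of the photon distribution, and showed that the total entropy of the bodies and the field grows during a relaxation, neglecting retardation and Doppler shifts. As he noted, many other entropies pass this test. What is missing is a Clausius relation, which would determine the entropy from heat measurements.

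The general theory developed since then does not supply one. If the steady heat current belonging to the instantaneous parameters is subtracted, a Clausius equality holds for slow operations near equilibrium, as Komatsu, Nakagawa, Sasa and Tasaki showed \cite{ref-knst}. It fails in general far from equilibrium \cite{ref-sh}, and no inequality accompanies it in systems with momenta \cite{ref-knst,ref-sasa}. Other subtractions give exact inequalities \cite{ref-hs,ref-bgjl,ref-mn}, but the subtracted terms are not directly calorimetric, and momenta obstruct their interpretation as heat \cite{ref-knst,ref-sasa,ref-sf}. A recent decomposition admits momenta, but its excess part then need not vanish in a steady state \cite{ref-kdyi}. The problem, as formulated by Sasa \cite{ref-sasa}, is to find a measurable renormalised heat which gives both the equality and the inequality. Radiation is a severe test, since its departure from equilibrium lies in the distribution of momenta.

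In this paper we solve that problem for the radiation field and show that the solution is unique. Several ingredients are known. The division of a steady state according to the reservoir which injected each particle was used by Christen to construct potentials for mesoscopic conductors \cite{ref-ch}. Convexity proofs of the ordinary second law go back to Planck \cite{ref-pl} and are standard in scattering theory \cite{ref-sc}, where the entropy balance under slow driving has also been studied \cite{ref-blo}. To our knowledge, the exact Clausius relation with a measurable excess heat, its uniqueness, and the two results on the instantaneous subtraction are new.

Section \ref{sec-heat} sets up the model and defines the excess heat. Section \ref{sec-law} derives the second law and the thermodynamic functions, and section \ref{sec-uni} proves their uniqueness. The instantaneous subtraction is treated in section \ref{sec-op}. Section \ref{sec-sd} compares the results with earlier ones and states their limits.

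\section{SST excess heat}\label{sec-heat}

\subsection{Flights of photons}

Consider $N$ bodies at rest, with uniform temperatures $T_i(t)>0$. Between them there may be mirrors, lenses and elastic scatterers, which neither emit nor absorb. Their configuration $X(t)$ is called the geometry. The optical properties do not depend on the temperatures, nor, until appendix \ref{app-freq}, on the frequency. A {\it protocol} is a smooth choice of $T_i(t)$ and $X(t)$ which is constant before and after a bounded interval. We write this interval as $[0,t_f]$, and $\Delta$ denotes the final steady value minus the initial one. With $\sigma$ the Stefan-Boltzmann constant and $a=4\sigma/c$, the equilibrium energy density, pressure and entropy density are
\begin{equation}
 u(T)=aT^4 , \qquad P(T)=\frac{a}{3}T^4 , \qquad s(T)=\frac{4a}{3}T^3 ,
\end{equation}
so that $Ts=u+P$. We abbreviate $u_i=u(T_i)$, and likewise $P_i$ and $s_i$.

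A {\it flight} $\gamma=(i,t_0;j,t_1;z)$ begins with emission by body $i$ at time $t_0$ and ends with absorption by body $j$ at $t_1>t_0$. Its duration is $r=t_1-t_0$, and $z$ is the factor by which the moving elements have multiplied the frequency. Every photon is assumed to make such a flight. The motion $X(\cdot)$ determines a measure $m$ on flights, with the dimension of volume, such that the number of photons emitted into $d\gamma$ and $d\omega$ is
\begin{equation*}
 \rho(\omega)\, n(\omega,T_i(t_0))\, d\omega\, m(d\gamma) , \qquad
 \rho(\omega)=\frac{\omega^2}{\pi^2c^3} , \qquad
 n(\omega,T)=\frac{1}{e^{\hbar\omega/k_BT}-1} .
\end{equation*}
After the shift $\omega\to z\omega$, these photons arrive with the spectrum $\rho(\omega)\,n(\omega,\theta)\,d\omega\,\mb(d\gamma)$, where
\begin{equation}
 \theta = z\,T_i(t_0) , \qquad \mb = z^{-3}\, m .
\end{equation}
The model is defined by three properties.
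\begin{itemize}
\item[(A1)] The flights emitted by body $i$ during $dt$ have $m$-measure $g_i\,dt$, and those absorbed by it during $dt$ have $\mb$-measure $g_i\,dt$. Here $g_i=c\,e_iA_i/4$, with $A_i$ the area and $e_i$ the emissivity.
\item[(A2)] In a fixed geometry $z=1$ and $m=K_{ij}(dr)\,dt_0$, where $K_{ij}$ has a finite first moment. In a protocol, the flights lying wholly in $t\le0$ or wholly in $t\ge t_f$ follow the law of the initial or the final geometry, and $z$ and $1/z$ are bounded.
\item[(A3)] The measure for the reversed motion $X(-t)$ is $m^{\dagger}(d\gamma^{\dagger})=\mb(d\gamma)$, where $\gamma^{\dagger}=(j,-t_1;i,-t_0;1/z)$. In particular $K_{ij}=K_{ji}$.
\end{itemize}
For rays among moving mirrors or in a non-dispersive medium, (A1) is Liouville's theorem and (A3) is the time reversal symmetry of the ray equations. For grey walls and scatterers at rest they are Kirchhoff's law and reciprocity \cite{ref-case}.

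We define the {\it exchange volumes} and the {\it partial volumes} of a fixed geometry by
\begin{equation}
 V_{ij}=\int r\,K_{ij}(dr)=V_{ji} , \qquad V_i=\sum_j V_{ij} .
\label{eq-V}
\end{equation}
In an empty black cavity, $V_{ij}$ is the volume filled by the rays going from $i$ to $j$, averaged over their direction, and $\sum_iV_i$ is the volume of the cavity.

One balance formula will be used repeatedly. Say that a flight is under way at $t$ if $t_0\le t<t_1$. By (A1) and (A2), the flights emitted by $i$ in $(-L,0]$ and under way at $0$ have measure
\begin{equation*}
 g_iL-\sum_j\int K_{ij}(dr)\max(L-r,0)=\sum_j\int K_{ij}(dr)\min(r,L)\le V_i .
\end{equation*}
Hence the set of all flights which meet $[0,t_f]$ has finite measure. The part of this set which is under way at $\pm L$ therefore has a measure tending to zero as $L\to\infty$. The other flights from $i$ to $j$ under way at $-L$ have measure $\int K_{ij}(dr)\min(r,L)$, which tends to the initial $V_{ij}$. Those under way at $L$ have measure $\int K_{ij}(dr)\min(r,L-t_f)$ with the final kernel, which tends to the final $V_{ij}$.

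Now let $h$ be a bounded function on flights. Suppose it takes a constant value $h_{ij}$ on the flights from $i$ to $j$ lying in $t\le0$, and another constant value on those lying in $t\ge t_f$. Then
\begin{equation}
 \lim_{L\to\infty}\left[\,\int_{|t_0|\le L}h\,dm-\int_{|t_1|\le L}h\,dm\,\right]
 =\Delta\sum_{ij}V_{ij}h_{ij} ,
\label{eq-bal}
\end{equation}
because the bracket is the integral of $h$ over the flights under way at $L$, minus that over the flights under way at $-L$.

Finally, let $\av{h}_{ij}(t)\,dt$ be the integral of $h\,d\mb$ over the flights from $i$ to $j$ absorbed during $dt$. By (A1) this density exists and $\sum_i\av{1}_{ij}=g_j$. The heat which body $j$ gives to the field per unit time is
\begin{equation}
 J_j=g_ju_j-\sum_i\av{u(\theta)}_{ij} .
\label{eq-J}
\end{equation}

\subsection{For fixed geometry}

In a fixed geometry eq. (\ref{eq-J}) reads $J_i(t)=\sum_j\int K_{ij}(dr)\,[u_i(t)-u_j(t-r)]$. The customary house-keeping heat rate is the steady current at the present temperatures, $\sum_j\int K_{ij}(dr)\,[u_i(t)-u_j(t)]$. We call this the instantaneous subtraction and denote the remainder by $\Jop_i$. Our choice is the steady current at the {\it retarded} temperatures,
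\begin{equation}
 \Jhk_i(t)=\sum_j\int K_{ij}(dr)\,[\,u_i(t-r)-u_j(t-r)\,] , \qquad \Jex_i=J_i-\Jhk_i .
\label{eq-ret}
\end{equation}
The two choices agree in every steady state, and both vanish when all bodies follow the same temperature history. To see how they differ, put
\begin{equation}
 q_{ij}(t)=\int K_{ij}(dr)\,[\,u_i(t)-u_i(t-r)\,]=\int_0^{\infty}k_{ij}(r)\,\dot u_i(t-r)\,dr ,
\label{eq-q}
\end{equation}
where $k_{ij}(r)=K_{ij}((r,\infty))$ and $\int k_{ij}\,dr=V_{ij}$. Then
\begin{equation}
 \Jex_i=\sum_jq_{ij} , \qquad \Jop_j=\sum_iq_{ij} .
\label{eq-rowcol}
\end{equation}
Thus $q_{ij}$ is assigned to the emitter in our definition, and to the absorber in the customary one.

The slow limit is obtained by replacing $u_i(t)$ by $u_i(\epsilon t)$ and letting $\epsilon\to0$. For a continuous function $w$ of $\boldsymbol{u}=(u_1,\dots,u_N)$, a change of variable and dominated convergence give
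\begin{equation}
 \int w\,q_{ij}\,dt=\int dr\,k_{ij}(r)\int dt\; w(\boldsymbol{u}(t+\epsilon r))\,\dot u_i(t)
 \;\longrightarrow\; V_{ij}\int w\,du_i .
\label{eq-slow}
\end{equation}
So $4aT_i^3V_{ij}$ is the non-equilibrium heat capacity matrix, whose analogue for harmonic chains was computed in \cite{ref-gkms}.

\subsection{For moving geometry}

Moving mirrors can pump radiation from one body to another, as a driven scatterer pumps electrons \cite{ref-br}. We measure this by the volume rates
\begin{equation}
 \lambda_i(t)=g_i-\sum_j\av{1}_{ij} , \qquad \sum_i\lambda_i=0 ,
\label{eq-lam}
\end{equation}
where the sum rule follows from (A1). They depend only on the motion, not on the temperatures, and they vanish in a fixed geometry. We include the flow work $P_i\lambda_i$ in the house-keeping heat rate:
\begin{align}
 \Jhk_i&=\sum_j\left[\av{u(\theta)}_{ij}-\av{u(\theta)}_{ji}\right]-P_i\lambda_i ,
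\label{eq-hk}\\
 \Jex_i&=J_i-\Jhk_i=\Big[\,g_iu_i-\sum_j\av{u(\theta)}_{ij}\Big]+P_i\lambda_i .
\label{eq-ex}
\end{align}
These reduce to eq. (\ref{eq-ret}) in a fixed geometry.

Both $\lambda_i$ and $\Jex_i$ vanish for $t<0$. For $t>t_f$ they are bounded by a constant times the sum of $\sum_jk_{ij}(t-t_f)$ and the arrival rate of the flights which meet $[0,t_f]$. Hence their time integrals converge absolutely.

All these quantities can be measured at the bodies, without knowing the field inside. The total heat rate $\sum_jJ_j$ is the sum over $i$ of the brackets in eq. (\ref{eq-ex}), and the $i$-th bracket is linear in the history of $u_i$ alone. It is therefore the increase of the total heat rate when the protocol is repeated with $T_i$ multiplied by $2^{1/4}$. In a fixed geometry this gives $\Jex_i$, and it gives $V_i$ through $\int\Jex_i\,dt=V_i\,\Delta u_i$.

To measure $\lambda_i$, run the motion backwards with all bodies at a common temperature $T(-t)$, and count the net number ${\cal N}_i^{\dagger}$ of photons given off by body $i$. Let $\nu(T)=\int\rho\,n\,d\omega$. During $[-L,L]$ the body emits $g_i\int_{-L}^L\nu(T(t))\,dt$ photons. By (A3), the number it absorbs is the integral of $\nu(T(t_1))\,d\mb$ over the forward flights from $i$ with $|t_0|\le L$. Applying eq. (\ref{eq-bal}) to $h=z^{-3}\nu(T(t_1))$ on the flights from $i$, we obtain
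\begin{equation}
 \int\nu(T(t))\,\lambda_i(t)\,dt={\cal N}_i^{\dagger}+\Delta[\,\nu(T)V_i\,] .
\end{equation}
Since $T(t)$ is arbitrary, this determines $\lambda_i(t)$.

\section{SST second law}\label{sec-law}

\subsection{Clausius inequality}

We define the SST entropy of a steady state by
\begin{equation}
 S=\sum_iS_i , \qquad S_i=V_i\,s(T_i) .
\label{eq-S}
\end{equation}
Section \ref{sec-uni} shows that this choice is forced. Apply eq. (\ref{eq-bal}) to the function which equals $s(T_i(t_0))$ on the flights from $i$ and vanishes on the others. Since $s(T_i(t_0))\,m=s(\theta)\,\mb$, we find
\begin{equation}
 \Delta S_i=\int dt\,\Big[\,g_is_i-\sum_j\av{s(\theta)}_{ij}\Big] .
\label{eq-dS}
\end{equation}
On the other hand, eqs. (\ref{eq-lam}) and (\ref{eq-ex}) and the relation $u_i+P_i=T_is_i$ give
\begin{equation}
 \frac{\Jex_i}{T_i}=g_is_i-\sum_j\frac{\av{u(\theta)+P_i}_{ij}}{T_i} .
\label{eq-JT}
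\end{equation}
The difference of the two integrands is $\sum_j\av{D(\theta,T_i)}_{ij}$, where
\begin{equation}
 D(\theta,T)=\frac{u(\theta)+P(T)}{T}-s(\theta)
 =\frac{a}{3T}\,(\theta-T)^2\,(3\theta^2+2\theta T+T^2)\ge0 .
\label{eq-D}
\end{equation}
Consequently, for each body separately,
\begin{equation}
 \Delta S_i-\int\frac{\Jex_i}{T_i}\,dt=\int_{\text{flights from }i}D(\theta,T_i(t_1))\,d\mb\;\ge\;0 .
\label{eq-id}
\end{equation}

\subsection{Slow limit}

In a fixed geometry, eq. (\ref{eq-slow}) with $w=1/T_i$ gives $\int\Jex_i\,dt/T_i\to V_i\int du_i/T_i=\Delta S_i$, with no further assumption.

With moving mirrors we must exclude protocols which lock radiation away from the bodies for a long time, since these can be irreversible even in equilibrium thermodynamics. We call the family $(T_i(\epsilon t),X(\epsilon t))$ {\it regular} if, for some constants $C$ and $r_0$ independent of $\epsilon$,
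\begin{equation}
 |\ln z|\le C\min\{1,\;\epsilon\,(1+r/r_0)\} , \qquad \int(1+r/r_0)^2\,dm=O(1/\epsilon) .
\label{eq-reg}
\end{equation}
The integral is over the flights which meet $[0,t_f/\epsilon]$. These conditions hold, for example, if the duration of a flight and its number of reflections are bounded uniformly in $\epsilon$.

For a regular family, $\theta$, $T_i$ and $z$ stay in a compact subset of $(0,\infty)$, and
\begin{equation*}
 |\theta-T_i(\epsilon t_1)|\le|z-1|\,T_i(\epsilon t_0)+|T_i(\epsilon t_0)-T_i(\epsilon t_1)|
 \le C'\epsilon\,(1+r/r_0) .
\end{equation*}
Thus $z^{-3}D\le C''\epsilon^2(1+r/r_0)^2$. Also $D=0$ on the flights which do not meet $[0,t_f/\epsilon]$. The right side of eq. (\ref{eq-id}) is therefore $O(\epsilon)$. Summing over $i$, we have the SST second law.

\result{1}{For every protocol, whatever its speed and its temperature differences,
\begin{equation}
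 \Delta S\;\ge\;\sum_i\int\frac{\Jex_i}{T_i}\,dt .
\label{eq-law}
\end{equation}
Equality is reached in the slow limit, always in a fixed geometry, and for every regular family in a moving geometry.}

If the bodies have a common temperature at each time, then $\sum_iP_i\lambda_i=0$ and $\sum_i\Jex_i=\sum_iJ_i$. Equation (\ref{eq-law}) is then the ordinary Clausius inequality.

\subsection{SST free energy and Gibbs-Duhem relation}

The energy of a steady state is $E=\sum_iV_iu_i$, and the work done on the photons is $W=\int(z-1)\,u(T_i(t_0))\,dm$. Equation (\ref{eq-bal}) with $h=u(T_i(t_0))$, together with $u(\theta)\,\mb=z\,u(T_i(t_0))\,m$, gives $\Delta E=\int\sum_iJ_i\,dt+W$. By eq. (\ref{eq-ex}) this is the SST first law,
\begin{equation}
 \Delta E=\sum_i\int\Jex_i\,dt+W^{ex} , \qquad W^{ex}=W-\sum_i\int P_i\lambda_i\,dt .
\label{eq-first}
\end{equation}
We define the SST free energy by
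\begin{equation}
 F=E-\sum_iT_iS_i=-\frac{a}{3}\sum_iV_iT_i^4 .
\label{eq-F}
\end{equation}
When each temperature is held constant, eqs. (\ref{eq-id}) and (\ref{eq-first}) give the minimum work principle
\begin{equation}
 W^{ex}\ge\Delta F ,
\end{equation}
with equality in the regular slow limit.

To illustrate the subtracted work, let a mirror chamber slowly expand by a volume $v$ while open to body 1, and contract again while open to body 2. This cycle is an engine with $W=-(P_1-P_2)v$. It has $\int\lambda_2\,dt=-\int\lambda_1\,dt=v$, so that $W^{ex}=0$.

The function $F$ is jointly concave in the temperatures and linear in the partial volumes, with $S_i=-\pd F/\pd T_i$ and $P_i=-\pd F/\pd V_i$. Its Legendre transform is
\begin{equation*}
 E=a\sum_iV_i\left(\frac{3S_i}{4aV_i}\right)^{4/3} .
\end{equation*}
This is extensive and jointly convex, since each term has the form $V_if(S_i/V_i)$ with $f$ convex. Differentiation gives the fundamental relation and one Gibbs-Duhem relation for each body,
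\begin{equation}
 dE=\sum_i(T_i\,dS_i-P_i\,dV_i) , \qquad S_i\,dT_i-V_i\,dP_i=0 .
\end{equation}

For two bodies put $T=(T_1+T_2)/2$, $\tau=T_1-T_2$ and $\Psi=(S_1-S_2)/2$. Then $\sum_iT_i\,dS_i=T\,dS+\tau\,d\Psi$, as in \cite{ref-s1}, and
\begin{equation}
 F=-V_{11}P_1-V_{22}P_2-2V_{12}\,\frac{P_1+P_2}{2} .
\end{equation}
The last term is the free energy of \cite{ref-s1} for the volume $2V_{12}$. The functions proposed there thus describe the rays which join the two bodies. They describe the whole field only if $V_1=V_2$, which is not the case for concentric spheres (appendix \ref{app-sph}).

\section{Uniqueness of the SST entropy}\label{sec-uni}

A second law would say little if the excess heat could be adjusted to fit any entropy. Photons do not interact, so every heat current is linear in the histories $u_i(\cdot)$. We require only that the division into house-keeping and excess parts respects this superposition, as both $\Jex$ and $\Jop$ do.

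\subsection{For arbitrary speed}

Fix the geometry, and consider any candidate $J'_j=\sum_iL_{ij}u_i$ for the excess heat rate. Here $L_{ij}$ is a linear map from smooth functions, constant before and after a bounded interval, to integrable functions. We impose the following requirements.
\begin{itemize}
\item[(i)] Steady states have no excess heat: $L_{ij}1=0$.
\item[(ii)] The rule is causal: if $v$ vanishes up to a time $t$, so does $L_{ij}v$.
\item[(iii)] House-keeping heat only passes through the field: $\sum_jJ'_j=\sum_jJ_j$.
\item[(iv)] Every cyclic protocol satisfies $\sum_j\int J'_j\,dt/T_j\le0$.
\end{itemize}
Note that no entropy appears in these requirements.

Take $i\ne j$ and a smooth function $v$ of compact support. Put $u_i=u_0\pm v$, with a constant $u_0>\max|v|$. Put $T_j=\delta/\varphi(t)$, where $\varphi$ is smooth, positive and equal to one outside a bounded interval. Keep the other temperatures constant.

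As $\delta\to0$, the terms of (iv) which contain $u_j$ are $O(\delta^3)$. The terms $\int L_{ik}u_i\,dt/T_k$ with $k\ne j$ do not depend on $\delta$. Hence (iv) reads
\begin{equation*}
 \pm\frac{1}{\delta}\int\varphi\,L_{ij}v\,dt+O(1)\le0 .
\end{equation*}
Both signs are allowed, so the integral vanishes. Comparing $\varphi=1$ with $\varphi=1+\chi$, for an arbitrary small test function $\chi$, we get $L_{ij}v=0$.

A general history, after its initial value is subtracted, agrees up to any given time with a function of compact support. By (i) and (ii), $L_{ij}=0$ for all $i\ne j$. Requirement (iii) now says $\sum_iL_{ii}u_i=\sum_i\Jex_i$. Varying one temperature at a time, we conclude that $L_{ii}u_i=\Jex_i$. Conversely $\Jex$ satisfies (i)--(iii) by eqs. (\ref{eq-ret})--(\ref{eq-rowcol}), and (iv) by Result 1.

\result{2}{In a fixed geometry, the retarded subtraction (\ref{eq-ret}) is the one and only linear rule which satisfies (i)--(iv).}

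\subsection{For slow operations with moving geometry}

Let $X$ range over a connected manifold on which the $V_i$ are differentiable, and let the temperatures range over any connected open set. A quasi-static excess heat which obeys superposition has the form
\begin{equation}
 \delta Q'_j=\sum_i\,[\,C_{ij}(X)\,du_i+u_i\,B_{ij}\,] ,
\label{eq-form}
\end{equation}
where the $B_{ij}$ are one-forms in $X$. We require that $\sum_j\delta Q'_j=dE$ at fixed $X$, and that $\sum_j\delta Q'_j/T_j=dS'$ for some state function $S'$.

At fixed $X$ we have $\pd S'/\pd u_i=\sum_kC_{ik}/T_k$. For $i\ne j$, equality of the mixed derivatives gives $C_{ij}T_j^{-5}=C_{ji}T_i^{-5}$. The temperatures vary independently, so $C_{ij}=0$. The first requirement then gives $C_{ii}=V_i$, and therefore $S'=S+\phi(X)$ for some function $\phi$.

The components of $dS'$ along $X$ now give
\begin{equation*}
 a\sum_{ij}\frac{T_i^4}{T_j}\,B_{ij}=\frac{4a}{3}\sum_iT_i^3\,dV_i+d\phi .
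\end{equation*}
The monomials $T_i^4/T_j$ $(i\ne j)$, $T_i^3$ and $1$ are linearly independent. Hence $B_{ij}=0$ for $i\ne j$, $B_{ii}=\frac43dV_i$ and $d\phi=0$.

\result{3}{If an excess heat of the form (\ref{eq-form}) satisfies these two requirements, then $\delta Q'_i=T_i\,dS_i$, and its entropy is eq. (\ref{eq-S}) up to an additive constant.}

\section{SST with the instantaneous subtraction}\label{sec-op}

By Result 2, $\Jop$ violates the Clausius inequality whenever two different bodies exchange radiation. One may still keep $\Jop$ and replace $1/T_j$ by another weight, in the spirit of the effective temperature suggested in \cite{ref-sasa}. We now determine what can be obtained in this way.

\subsection{Condition for an inequality}

Fix the geometry. Let $N\ge2$, and let the graph joining $i$ and $j$ when $V_{ij}>0$ be connected. We look for continuously differentiable weights $w_j(u_j)$ and a function ${\cal S}(\boldsymbol{u})$ such that every protocol satisfies
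\begin{equation}
 \Delta{\cal S}\ge\sum_j\int w_j(u_j)\,\Jop_j\,dt .
\label{eq-try}
\end{equation}

Apply this to a slow path and to its reverse. By eq. (\ref{eq-slow}) we must have $d{\cal S}=\sum_{ij}V_{ij}w_j\,du_i$. Equality of the mixed derivatives gives $V_{ij}\,[w_j'(u_j)-w_i'(u_i)]=0$ for $i\ne j$. The graph is connected, so all the $w_j'$ equal one constant, and
\begin{equation}
 w_j=\alpha_j-\beta u_j , \qquad
 {\cal S}=\sum_{ij}V_{ij}\Big(\alpha_ju_i-\frac{\beta}{2}\,u_iu_j\Big)+\text{const} ,
\label{eq-w}
\end{equation}
with constants $\alpha_j$ and $\beta$.

Next consider an arbitrary speed. The $\alpha_j$ terms on the two sides of eq. (\ref{eq-try}) cancel, because $\int q_{ij}\,dt=V_{ij}\Delta u_i$. For the other term write $\delta_ru_j=u_j(t)-u_j(t-r)$ and
\begin{equation*}
 u_j(t)=\tfrac12\,[u_j(t)+u_j(t-r)]+\tfrac12\,\delta_ru_j .
\end{equation*}
Multiply by $\delta_ru_i$ and sum with the symmetric kernel $K_{ij}$. The first part becomes $\frac12\delta_r(u_iu_j)$, whose time integral is $\frac r2\Delta(u_iu_j)$. Therefore
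\begin{equation}
 \sum_j\int u_j\Jop_j\,dt=\frac12\,\Delta\sum_{ij}V_{ij}u_iu_j+R , \qquad
 R=\frac12\sum_{ij}\int K_{ij}(dr)\int dt\;\delta_ru_i\,\delta_ru_j ,
\label{eq-R}
\end{equation}
and eq. (\ref{eq-try}) is equivalent to $\beta R\ge0$. Let $v_i(\kappa)$ be the Fourier transform of $\dot u_i$. Plancherel's theorem gives
\begin{equation}
 R=\int\frac{d\kappa}{2\pi\kappa^2}\sum_{ij}M_{ij}(\kappa)\,v_i^*(\kappa)\,v_j(\kappa) , \qquad
 M_{ij}(\kappa)=\int(1-\cos\kappa r)\,K_{ij}(dr) .
\end{equation}
The exchange of integrals is allowed because $\int M_{ij}\,\kappa^{-2}d\kappa=\pi V_{ij}<\infty$. So $\beta R\ge0$ if every matrix $\beta M(\kappa)$ is positive semidefinite.

For the converse take a real vector $y$, a frequency $\kappa_0\ne0$, a test function $\chi$ and a small amplitude $\eta$, and consider the cycle
\begin{equation}
 u_i(t)=u_0+\eta\,y_i\,\chi(\epsilon t)\cos\kappa_0t .
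\label{eq-cyc}
\end{equation}
Its spectrum concentrates at $\pm\kappa_0$ as $\epsilon\to0$. Since $M$ is even, bounded and continuous,
\begin{equation*}
 \epsilon R\;\longrightarrow\;\frac{\eta^2}{2}\;y^{\sf T}M(\kappa_0)\,y\int\chi^2\,dt .
\end{equation*}
Thus the condition is also necessary. Finally, the sum of the entries of $M$ is positive for some $\kappa$, which excludes $\beta<0$.

\result{4}{Inequality (\ref{eq-try}) holds for all protocols, with weights not all constant, if and only if eq. (\ref{eq-w}) holds with $\beta>0$ and $M(\kappa)$ is positive semidefinite for every $\kappa$.}

The condition is met by an ideal integrating sphere, in which the absorber and the duration of a flight are independent of each other and of the emitter. There $K_{ij}$ is $g_ig_j$ times a fixed measure, so $M_{ij}$ is $g_ig_j$ times a non-negative function.

The condition fails for a convex black body, labelled 1, in an otherwise empty black cavity, labelled 2. This body cannot see itself, so $M_{11}=0$, while $M_{12}>0$ for some $\kappa$. At that frequency $\det M<0$. Hence the basic system of \cite{ref-s1} has no second law of the form (\ref{eq-try}), except for the identities with constant weights.

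This failure persists arbitrarily near equilibrium. Choose a cycle (\ref{eq-cyc}) with $R<0$, and expand $1/T_j$ about the temperature $T_0$ at which $u=u_0$. Equation (\ref{eq-R}) gives
\begin{equation*}
 \sum_j\int\frac{\Jop_j}{T_j}\,dt=-\frac{R}{4u_0T_0}+O(\eta^3) .
\end{equation*}
This is positive at order $\eta^2$, whereas the error in the near-equilibrium equality of \cite{ref-knst} is of third order.

\subsection{An exact equality}

Reference \cite{ref-knst} also removes the house-keeping heat by subtracting the reversed protocol from the forward one. For radiation this method becomes exact if the weight depends on the frequency. The geometry may move throughout this subsection.

The net number of photons given off by body $j$, per unit time and frequency, is
\begin{equation*}
 I_j(\omega,t)=\rho(\omega)\Big[\,g_j\,n(\omega,T_j)-\sum_i\av{n(\omega,\theta)}_{ij}\Big] .
\end{equation*}
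We define
\begin{equation}
 Y_L=\sum_j\int_{-L}^{L}dt\int d\omega\;n(\omega,T_j(t))\,I_j(\omega,t) , \qquad
 b(T,T')=\int\rho(\omega)\,n(\omega,T)\,n(\omega,T')\,d\omega ,
\end{equation}
and let $Y_L^{\dagger}$ be the same quantity for the protocol $(T_i(-t),X(-t))$. With the weight $\hbar\omega/T_j$ in place of $n(\omega,T_j)$, $Y_L$ would be the Clausius integral. The function $b$ is symmetric and homogeneous of degree three.

The emission terms of $Y_L$ and $Y_L^{\dagger}$ are equal. The absorption term of $Y_L$ is $-\int_{|t_1|\le L}h\,dm$, where $h=z^{-3}\,b(\theta,T_j(t_1))$.

A reversed flight arrives at body $i$ at time $-t_0$, with the temperature $T_j(t_1)/z$. By (A3) its arrival measure is $z^3\mb=m$. Symmetry and homogeneity give $b(T_j(t_1)/z,\,T_i(t_0))=h$. The absorption term of $Y_L^{\dagger}$ is therefore $-\int_{|t_0|\le L}h\,dm$, and eq. (\ref{eq-bal}) applies to the difference.

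\result{5}{For every protocol, at any speed and any distance from equilibrium,
\begin{equation}
 \lim_{L\to\infty}\frac12\,(Y_L-Y_L^{\dagger})=\Delta\Phi , \qquad
 \Phi=\frac12\sum_{ij}V_{ij}\,b(T_i,T_j) .
\end{equation}}

In equilibrium $\Phi$ is proportional to $T^3\sum_iV_i$, and so to the entropy. Away from equilibrium it is a different state function, which depends on the whole matrix $V_{ij}$. The argument is a reciprocity argument, of the kind used in transport theory \cite{ref-case} and for the Onsager relations of driven systems \cite{ref-bss}.

\section{Summary and discussion}\label{sec-sd}

The radiation field has an exact SST. With the house-keeping heat (\ref{eq-hk}), the first law, the Clausius inequality and the minimum work principle hold for any number of bodies, at any temperature differences and any speed. Superposition and the Clausius relation determine the entropy uniquely. This settles the uniqueness question of \cite{ref-s2} within that class of definitions, and it answers the problem of \cite{ref-sasa} for this system with momenta.

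We can also answer the question of \cite{ref-s1}, whether the entropy proposed there, $V(s_1+s_2)/2$, can decrease. It can, even when the total excess heat vanishes. In a fixed geometry and in the slow limit, that condition is $V_1du_1+V_2du_2=0$ for either subtraction. Along such a curve the proposed entropy changes by
\begin{equation*}
 \frac V2\left(\frac1{T_1}-\frac{V_1}{V_2T_2}\right)du_1 ,
\end{equation*}
which is negative in one direction unless $V_1T_1=V_2T_2$. Our $S$ is not monotone along these curves either. The correct adiabatic condition is that each $\Jex_i$ vanishes, and then no $S_i$ can decrease, by eq. (\ref{eq-id}).

Next consider the statistical meaning of $S$. In a steady state the occupation of a mode is $\sum_i\xi_i\,n(\omega,T_i)$, where $\xi_i$ is the fraction of the mode supplied by body $i$. Let $s_B(n)=k_B[(1+n)\ln(1+n)-n\ln n]$. Then $S$ is the sum over modes of $\sum_i\xi_i\,s_B(n(\omega,T_i))$, while the Boltzmann entropy is the sum of $s_B(\sum_i\xi_i\,n(\omega,T_i))$.

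Without scattering or partial reflection each $\xi_i$ is zero or one, and $S$ is the entropy adopted in \cite{ref-s2}. If in addition the geometry is fixed, eq. (\ref{eq-law}) has the form of the Hatano-Sasa inequality \cite{ref-hs}, since $D$ is the relative entropy density of the arriving radiation with respect to the instantaneous steady state. When rays of different temperatures are mixed, strict concavity makes the Boltzmann entropy larger than $S$. Result 3 shows that heat measurements then select $S$.

Finally we state the limits of the results. We have used geometrical optics and mean values, kept the emitting bodies at rest, and ignored gravity. The uniqueness of the excess heat at finite speed is proved only for a fixed geometry, and the slow limit with moving mirrors needs condition (\ref{eq-reg}). The inequality extends to frequency dependent materials (appendix \ref{app-freq}). All the arguments rely on superposition, so they make no claim about interacting particles.

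\appendix

\section{Concentric spheres}\label{app-sph}

Let body 1 be a black sphere of radius $R_1$ at the centre of a black spherical cavity of radius $R_2$, and let $V=(4\pi/3)(R_2^3-R_1^3)$. For any direction, the rays which miss body 1 have impact parameters $x$ between $R_1$ and $R_2$. Hence
\begin{equation*}
 V_{22}=\int_{R_1}^{R_2}2\sqrt{R_2^2-x^2}\;2\pi x\,dx=\frac{4\pi}{3}\,(R_2^2-R_1^2)^{3/2} , \qquad
 V_{11}=0 , \qquad V_{12}=\frac{V-V_{22}}{2} .
\end{equation*}
The entropy is therefore
\begin{equation*}
 S=\frac V2\,(s_1+s_2)-\frac{V_{22}}{2}\,(s_1-s_2) ,
\end{equation*}
and $E$ has the same form with $u_i$ in place of $s_i$. The second term of $E$ is the one discarded as a house-keeping effect in the appendix of \cite{ref-s1}. It is of first order in $T_1-T_2$, and by Result 3 it has to be kept. For $R_1\ll R_2$ the partial volume of the inner body is $V_1\simeq\pi R_1^2R_2$, far smaller than $V/2$.

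\section{Frequency dependent materials}\label{app-freq}

Let a flight now carry its initial and final frequencies $\omega_0$ and $\omega_1$, and let the measure ${\cal M}$ count modes. In (A1), both marginals of ${\cal M}$ become $g_i(\omega)\rho(\omega)\,d\omega\,dt$. In (A2), a fixed geometry has $\omega_1=\omega_0$ and partial volumes $V_i(\omega)$. We assume that $g_i(\omega)$, $V_i(\omega)$ and $(\omega_1/\omega_0)^{\pm1}$ are bounded.

Put $p(\omega,T)=-k_BT\ln(1-e^{-\hbar\omega/k_BT})$. Minimising over $x\ge0$ shows that
\begin{equation}
 \hbar\omega x+p(\omega,T)\ge T\,s_B(x) ,
\label{eq-gibbs}
\end{equation}
with equality at $x=n(\omega,T)$. With $n_0=n(\omega_0,T_i(t_0))$, we define
\begin{align*}
 \Jex_i\,dt&=\int_{t_0\in dt}[\,\hbar\omega_0n_0+p(\omega_0,T_i(t))\,]\,d{\cal M}
            -\int_{t_1\in dt}[\,\hbar\omega_1n_0+p(\omega_1,T_i(t))\,]\,d{\cal M} ,\\
 S_i&=\int\rho(\omega)\,V_i(\omega)\,s_B(n(\omega,T_i))\,d\omega ,
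\end{align*}
where the first two integrals run over the flights from $i$. Since $\int\rho\,p\,d\omega=P(T)$, these reduce to eqs. (\ref{eq-ex}) and (\ref{eq-S}) when nothing depends on the frequency.

By eq. (\ref{eq-gibbs}), the first integrand equals $T_i\,s_B(n_0)$ and the second is at least $T_i\,s_B(n_0)$. Hence
\begin{equation*}
 \int_{-L}^{L}\frac{\Jex_i}{T_i}\,dt\le\int_{|t_0|\le L}s_B(n_0)\,d{\cal M}-\int_{|t_1|\le L}s_B(n_0)\,d{\cal M} .
\end{equation*}
The derivation of eq. (\ref{eq-bal}) uses only the emission marginal and the law of a fixed geometry, so it applies at each $\omega_0$. The flights under way at any time have measure at most a constant times $\rho(\omega_0)\,d\omega_0$. Also $s_B(n_0)\le s_B(n(\omega_0,T_{max}))$, where $T_{max}$ is the largest temperature in the protocol, and this bound is integrable against $\rho$. By dominated convergence the right side tends to $\Delta S_i$, which proves inequality (\ref{eq-law}) in this case too.

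\end{document}
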